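\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\ee}{\mathrm{e}}

\title{A short proof that pseudorandom graphs have many\\
disjoint connected dominating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dragani\'c and Krivelevich proved that every $d$-regular graph whose
non-trivial eigenvalues are $o(d)$ in absolute value has
$(1-o(1))d/\ln d$ disjoint connected dominating sets. Their argument first
finds dominating sets and then links up their components by the
Friedman--Pippenger method. We give a short proof that needs no linking: one
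local condition on a random colouring yields domination and connectivity
together. We use only the Expander Mixing Lemma, Chernoff's bound and the
Local Lemma.
\end{abstract}

\section{Introduction}

A set $S$ of vertices in a graph $G$ is a \emph{connected dominating set}
(CDS) if $G[S]$ is connected and each vertex outside $S$ has a neighbour in
$S$. Such sets model the backbones of communication networks, and the number
of disjoint CDSs that a graph can hold is closely tied to its vertex
connectivity. Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and
Kuhn~\cite{CGGHK} found $\Omega(k/\log^2 n)$ disjoint CDSs in every
$k$-connected graph on $n$ vertices, while examples of Censor-Hillel, Ghaffari
and Kuhn~\cite{CGK} show that the loss of a factor of order $\log n$ is
unavoidable.

The dependence on $n$ disappears if the sets need not be connected. By results
of Feige, Halld\'orsson, Kortsarz and Srinivasan~\cite{FHKS} and of
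Yuster~\cite{Yuster}, every $d$-regular graph has $(1-o_d(1))d/\ln d$ disjoint
dominating sets. Dragani\'c and Krivelevich~\cite{DK} showed that connectivity
costs asymptotically nothing when the graph is pseudorandom in the following
sense (see~\cite{KS} for background).

\begin{defin}
Let $G$ be a $d$-regular graph on $n$ vertices, with $d\ge1$ and with adjacency
eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$. We call $G$ an
\emph{$(n,d,\lambda)$-graph} if $|\lambda_j|\le\lambda$ for all $j\ge2$.
\end{defin}

\begin{theorem}[Dragani\'c and Krivelevich~\cite{DK}]\label{thm:main}
Given $\varepsilon>0$, there is a constant $C=C(\varepsilon)$ such that any
$(n,d,\lambda)$-graph with $d/\lambda>C$ has at least
$(1-\varepsilon)\frac{d}{\ln d}$ pairwise disjoint connected dominating sets.
\end{theorem}

Random regular graphs show that the bound is asymptotically sharp;
see~\cite{DK}. The proof in~\cite{DK}, which is the only earlier one we know
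of, starts by constructing disjoint dominating sets with
$O_\varepsilon(n/d)$ components each. It then joins these components by
disjoint paths through a reserved set. Each path is found by embedding a forest
with the extendability method~\cite{FP,Montgomery} and rolling most of it back,
and the total length of the paths must be kept under control.

In this note we prove Theorem~\ref{thm:main} without tree embedding, connecting
paths, or any count of components. For each colour $i$ we greedily grow a small
connected set $T_i$ that dominates most of the graph. The vertices missed by
$T_i$ span a sparse subgraph, so they can be ordered in such a way that nearly
all neighbours of each of them come earlier or are dominated by $T_i$. We then
colour at random so that one of \emph{these} neighbours gets colour $i$. This
is no harder than asking for any neighbour of colour $i$, and by induction
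along the ordering it turns the colour class, together with $T_i$, into a CDS.

Several ingredients come from earlier work. The random reserved set is taken
from~\cite{DK}. Applying the Local Lemma in two rounds goes back
to~\cite{FHKS} and is also done in~\cite{DK}; Lemma~\ref{lem:colouring} adapts
that argument to sets which depend on the colour. Greedy growth of a connected
set is a standard device for CDSs, see Guha and Khuller~\cite{GK}. Small
disjoint trees are also the starting point of the construction of independent
spanning trees by Dragani\'c, Frankston, Krivelevich, Pokrovskiy and
Yepremyan~\cite{DFKPY}, where every vertex reaches every tree within two steps.
What we add is the use of orderings, fixed before the colouring, to make
connectivity a local condition.

\section{Preliminaries}

\textbf{Notation.} We write $V$ for the vertex set of $G$ and $N(v)$ for the
neighbourhood of a vertex $v$. For $A\subseteq V$ we put
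$\Gamma(A)=\bigcup_{v\in A}N(v)$; this set may intersect $A$. For
$A,B\subseteq V$, not necessarily disjoint, $e(A,B)$ counts the pairs
$(a,b)\in A\times B$ with $a$ adjacent to $b$. A non-empty set $A$ is
\emph{connected} if $G[A]$ is connected.

\subsection{Properties of \texorpdfstring{$(n,d,\lambda)$}{(n,d,lambda)}-graphs}

We use the following standard estimate (see~\cite{KS}).

\begin{lemma}[Expander Mixing Lemma]\label{lem:EML}
Any two sets $A,B$ of vertices in an $(n,d,\lambda)$-graph satisfy
\[
\Bigl|e(A,B)-\frac dn|A||B|\Bigr|\le\lambda\sqrt{|A||B|}.
\]
\end{lemma}

Taking $B=A\neq\emptyset$, we see that
\begin{equation}\label{eq:average}
\text{the average degree of $G[A]$ differs from $d|A|/n$ by at most $\lambda$.}
\end{equation}
The next lemma contains everything that we need from pseudorandomness.

\begin{lemma}\label{lem:greedy}
Let $0<\gamma<1$, and let $G$ be an $(n,d,\lambda)$-graph with
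$\lambda\le\gamma d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{p:order} Every set $X\subseteq V$ with $|X|\le3\gamma n$ can be
ordered so that each of its vertices is followed by at most $4\gamma d$ of its
neighbours.
\item\label{p:seed} Every set $W\subseteq V$ with $|W|\ge7\gamma n$ contains a
connected set $T$ such that $|T|\le n/(\gamma d)$ and
$|V\setminus\Gamma(T)|\le3\gamma n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:average}, every non-empty subset of $X$ induces a graph with a
vertex of degree at most $4\gamma d$. Remove such vertices one at a time, and
list them in order of removal.

(b) By \eqref{eq:average}, $G[W]$ has at least $3\gamma d|W|$ edges. Repeatedly
deleting vertices of degree less than $3\gamma d$ therefore leaves a non-empty
set $U\subseteq W$ for which $G[U]$ has minimum degree at least $3\gamma d$.

Let $T$ initially consist of one vertex of $U$. As long as some vertex of
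$U\cap\Gamma(T)$ has at least $\gamma d$ neighbours outside $\Gamma(T)$, add it
to $T$. Throughout this process $T$ is connected and
$|\Gamma(T)|\ge\gamma d|T|$, so it stops with $|T|\le n/(\gamma d)$.

Now put $X=V\setminus\Gamma(T)$ and $Y=U\cap\Gamma(T)$, and note that
$Y\ne\emptyset$. Since the process has stopped, each vertex of $Y$ has fewer
than $\gamma d$ neighbours in $X$. As $U\subseteq X\cup Y$, it has at least
$2\gamma d$ neighbours in $Y$, so $|Y|\ge\gamma n$ by \eqref{eq:average}.
Writing $|X|=xn$, we obtain from Lemma~\ref{lem:EML} that
\[
\gamma>\frac{e(X,Y)}{d|Y|}\ge x-\gamma\sqrt{\frac{|X|}{|Y|}}
\ge x-\sqrt{\gamma x}.
\]
For $x\ge3\gamma$ the right-hand side is at least $(3-\sqrt3)\gamma>\gamma$.
Hence $x<3\gamma$.
\end{proof}

\subsection{Probabilistic tools}

Both of the following facts can be found in~\cite{AS}.

\begin{lemma}[Chernoff's bound]
If $Z$ is a binomial random variable with mean $\mu$, and $0<\eta<1$, then
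$\mathbb P(|Z-\mu|>\eta\mu)\le2\ee^{-\eta^2\mu/3}$.
\end{lemma}

\begin{lemma}[Local Lemma]
Let $a,b$ be positive integers, and let the vertices of a graph make
independent random choices. Consider finitely many bad events, each having
probability at most $p$ and each determined by the choices of at most $a$
vertices. If every vertex is involved in at most $b$ bad events and
$\ee pab\le1$, then with positive probability no bad event occurs.
\end{lemma}

This is the usual symmetric Local Lemma, as each event is mutually independent
of all but at most $a(b-1)\le ab-1$ of the others.

\section{Proof of Theorem~\ref{thm:main}}

We may assume that $\varepsilon<1$. Set
\[
\delta=\frac{\varepsilon}{4},\qquad \gamma=\frac{\delta}{20},\qquad
k=\Bigl\lceil(1-\varepsilon)\frac{d}{\ln d}\Bigr\rceil .
\]
A graph with an edge has an eigenvalue which is at most $-1$, so
$\lambda\ge1$ and $d\ge d/\lambda>C$. By taking $C$ large we can thus ensure
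that $\lambda\le\gamma d$ and that $d$ is sufficiently large in terms of
$\varepsilon$; we use the latter without further mention.

We begin with a colouring lemma, valid in any $d$-regular graph. It allows a
vertex to ask for each colour within a prescribed large part of its
neighbourhood.

\begin{lemma}\label{lem:colouring}
Let $X_1,\dots,X_k\subseteq V$. For each $i\in[k]$ and $v\in X_i$, let
$F_i(v)\subseteq N(v)$ be a set of size at least $(1-\delta)d$. Then there is a
colouring $V\to[k]$ in which every $F_i(v)$ contains a vertex of colour $i$.
\end{lemma}

\begin{proof}
Let $s=\lceil\ln d\rceil$, and split $[k]$ into $r=\lceil k/s\rceil$ non-empty
\emph{palettes} of at most $s$ colours each. Note that
$rs\le k+s\le(1-3\delta)d/\ln d$.

First, every vertex picks a palette uniformly and independently at random. The
number of vertices in $F_i(v)$ whose palette contains $i$ is binomial, and its
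mean $\mu=|F_i(v)|/r$ satisfies
\[
(1-\delta)\mu\ge\frac{(1-\delta)^2}{1-3\delta}\,s\ln d\ge(1+\delta)s\ln d .
\]
In particular $\mu\ge\ln^2d$. By Chernoff's bound, this number is less than
$\ell=\lceil(1+\delta)s\ln d\rceil$ with probability at most
$p=2\ee^{-\delta^2(\ln d)^2/3}=o(d^{-3})$. The Local Lemma, with $a=d$ and
$b=kd\le d^2$, gives a choice of palettes for which every $F_i(v)$ has a subset
$F_i'(v)$ consisting of exactly $\ell$ vertices whose palette contains $i$. Fix
these palettes and subsets.

Second, every vertex picks a colour from its own palette, again uniformly and
independently. The probability that colour $i$ does not appear in $F'_i(v)$ is
at most $(1-1/s)^\ell\le d^{-1-\delta}$. A vertex $u$ can lie in $F_i'(v)$ only
if $v\in N(u)$ and $i$ is in the palette of $u$, so it is involved in at most
$ds$ of these events. Since
\[
\ee\cdot d^{-1-\delta}\cdot\ell\cdot ds=O(d^{-\delta}\ln^3d)=o(1),
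\]
the Local Lemma with $a=\ell$ and $b=ds$ gives the required colouring.
\end{proof}

It remains to choose the sets $F_i(v)$. We first reserve a set $B\subseteq V$
such that
\begin{equation}\label{eq:reserve}
8\gamma d\le|N(v)\cap B|\le16\gamma d\qquad\text{for all }v\in V.
\end{equation}
To find it, put each vertex into $B$ independently with probability $12\gamma$.
By Chernoff's bound, a given $v$ violates \eqref{eq:reserve} with probability
at most $2\ee^{-4\gamma d/9}$, so the Local Lemma applies with $a=b=d$. Summing
\eqref{eq:reserve} over all $v$ shows that $|B|\ge8\gamma n$.

Next, apply Lemma~\ref{lem:greedy}\ref{p:seed} $k$ times, always taking $W$ to
be the part of $B$ not used so far. This is possible because at most
$kn/(\gamma d)\le\gamma n$ vertices are ever used, so that $|W|\ge7\gamma n$ at
each step. We obtain disjoint connected sets $T_1,\dots,T_k\subseteq B$ such
that each $X_i=V\setminus\Gamma(T_i)$ has at most $3\gamma n$ vertices.

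Order each $X_i$ as in Lemma~\ref{lem:greedy}\ref{p:order}, and for $v\in X_i$
define
\[
F_i(v)=\{u\in N(v)\setminus B:\ u\in\Gamma(T_i)
\text{, or $u$ precedes $v$ in $X_i$}\}.
\]
A neighbour of $v$ is left out only if it lies in $B$ or follows $v$ in $X_i$.
Hence $|F_i(v)|\ge d-16\gamma d-4\gamma d=(1-\delta)d$, and we may colour $V$ as
in Lemma~\ref{lem:colouring}. Let $S_i$ consist of $T_i$ and the vertices of
colour $i$ outside $B$, and let $K_i$ be the vertex set of the component of
$G[S_i]$ containing $T_i$. The sets $K_1,\dots,K_k$ are connected and pairwise
disjoint.

Finally, we claim that every vertex of $G$ has a neighbour in $K_i$. This is
clear for the vertices of $\Gamma(T_i)$. Suppose that it fails for some
$v\in X_i$, and take the first such $v$ in the ordering. Let $u\in F_i(v)$ have
colour $i$; as $u\notin B$, we have $u\in S_i$. Moreover, $u$ lies in
$\Gamma(T_i)$ or precedes $v$, so $u$ has a neighbour in $K_i$, and therefore
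$u\in K_i$. But $u$ is a neighbour of $v$, a contradiction. Thus
$K_1,\dots,K_k$ are disjoint connected dominating sets. \qed

\section{Concluding remarks}

The proof separates the roles of the spectral ratio and the degree: it works
whenever $d/\lambda\ge80/\varepsilon$ and $d\ge d_0(\varepsilon)$. So for large
$d$ a spectral ratio linear in $1/\varepsilon$ is enough, whereas the linking
step in~\cite{DK} uses a ratio of at least $\ee^{400/\varepsilon^2}$. Our
argument does not decide whether $(1-o_d(1))d/\ln d$ disjoint CDSs exist as soon
as $\lambda\le(1-c)d$ for a fixed $c>0$.

The construction is also algorithmic. Both parts of Lemma~\ref{lem:greedy} are
proved by greedy procedures, and the three applications of the Local Lemma can
be carried out by the resampling algorithm of Moser and Tardos~\cite{MT}. The
sets can therefore be found in expected polynomial time.

\end{document}
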